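\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Sharp local noncollapsing for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, we bound the radius of a geodesic ball of any K\"ahler metric in terms of its relative volume and the volume density on that ball. Nothing is assumed about the curvature, the K\"ahler potential, or the density outside the ball, and the estimate is optimal for every distribution of the density. We deduce the optimal noncollapsing rate $r^{2n}|\log r|^{-n}$ for $L^q$ densities, and a necessary and sufficient Orlicz condition for uniform diameter bounds.
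\end{abstract}

\maketitle

\section{Introduction}

Along a Ricci flow, Perelman's theorem \cite{P} bounds the volume of a geodesic ball from below under a curvature hypothesis on that ball alone. One would like an equally local statement for degenerating solutions of complex Monge-Amp\`ere equations, where the natural quantity to control is the volume density. In this paper we prove such a statement and show that it cannot be improved.

\medskip

Let $(X,\omega_X)$ be a connected compact K\"ahler manifold with $\dim_{\mathbb C}X=n\ge1$, and let $\nu$ be the probability measure proportional to $\omega_X^n$. For a K\"ahler metric $\omega$ we put $V_\omega=\int_X\omega^n$ and $A_\omega=\int_X\omega\wedge\omega_X^{n-1}$, and regard $\omega$ as a solution of
\begin{equation}\label{eqn:MA}
\mu:=\frac{\omega^n}{V_\omega}=e^F\nu .
\end{equation}
Balls $B(x,r)$ are open and taken with respect to $\omega$, and $F_+=\max\{F,0\}$. Bounding $\int_XF_+^p\,d\mu$ amounts to bounding $e^F$ in $L^1(\log L)^p$. An upper bound on $A_\omega$ allows the class to collapse, as it may for $[\chi+t\omega_X]$ with $[\chi]$ nef and $t\to0$.

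\medskip

Suppose that $A_\omega$ and $\int_XF_+^p\,d\mu$ are bounded, with $p>n$. Then Ko\l odziej's estimate \cite{K} and its extensions \cite{FGS,GPT} control the potential of $\omega$. Using this, Guo and Song \cite{GS} proved for the classes $[\chi+t\omega_X]$ that
\begin{equation}\label{eqn:GS}
\mu\big(B(x,r)\big)\ge c\,r^{\frac{2np}{p-n}},\qquad r\le 1,
\end{equation}
provided $r^2\ric(\omega)$ is bounded below on $B(x,2r)$. Guo-Phong-Song-Sturm \cite{GPSS1,GPSS2,GPSS3}, Guedj-T\^o \cite{GT} and Vu \cite{V} removed the curvature hypothesis at the price of a larger exponent. Recently W.~Zhang and Y.~Zhang \cite{ZZ2} obtained \eqref{eqn:GS} itself without it.

These works leave three matters open. First, when $e^F$ is bounded in $L^q$ for some $q>1$, the best lower bound we know of is of order $r^{2n}|\log r|^{-2n-\epsilon}$ \cite{ZZ1}. Second, the borderline for diameter bounds has not been located. A bound for $e^F$ in $L(\log L)^n(\log\log L)^q$ suffices when $q>2n$, by Guedj-Guenancia-Zeriahi \cite{GGZ} for classes in a compact part of the K\"ahler cone, and by L.~Zhang and Z.~Zhang \cite{ZZ} for degenerating classes. Third, the hypothesis on $F$ is global. Vu \cite{V} and Do-Nguyen-Vu \cite{DNV} restrict it to the ball, but they assume a global $L^\infty$ bound on the potential and do not reach the optimal exponent.

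Our main theorem settles all three.

\begin{theorem}\label{thm:main}
There is a constant $C$ depending only on $(X,\omega_X)$ such that for every K\"ahler metric $\omega$ on $X$ and every ball $B=B(x,r)\ne X$, with $v=\mu(B)$,
\begin{equation}\label{eqn:main}
r\le C A_\omega^{1/2}\left(v^{\frac1{2n}}\sqrt{\log\frac ev}+\int_0^\infty\mu\big(B\cap\{F>t^2\}\big)^{\frac1{2n}}\,dt\right).
\end{equation}
\end{theorem}

Up to normalization, the integral is the Lorentz norm of $\sqrt{F_+}$ in $L^{2n,1}(B,\mu)$. Estimating it gives the following bounds.

\begin{corollary}\label{cor:main}
Let $A_\omega\le A$, $r\in(0,1]$ and $B=B(x,r)$.
\begin{enumerate}
\item[(a)] If $p>n$ and $\int_BF_+^p\,d\mu\le K$, then $\mu(B)\ge c\,r^{\frac{2np}{p-n}}$.
\item[(b)] If $q>1$ and $\int_Be^{qF}d\nu\le K$, then $\mu(B)\ge c\,r^{2n}\big(\log\frac er\big)^{-n}$.
\item[(c)] If $q>2n-1$ and $\int_BF_+^n\log^q(e+F_+)\,d\mu\le K$, then $\mu(B)\ge\exp\big(-Cr^{-\frac{2n}{q-2n+1}}\big)$.
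\end{enumerate}
The constants $c,C>0$ depend only on $(X,\omega_X)$, $A$, $K$ and $p$ or $q$.
\end{corollary}

Part (a) contains the noncollapsing theorems of \cite{GS} and \cite{ZZ2}, with the entropy bound now needed only on $B$. All three rates are optimal. In particular the Euclidean rate $r^{2n}$, whose possibility is discussed in \cite{ZZ1}, fails even when $F$ is bounded above. More generally, \eqref{eqn:main} is attained up to constants on every $X$ and for every distribution of the density.

\begin{theorem}\label{thm:sharp}
There are $c,C_*,v_*>0$ depending only on $(X,\omega_X)$ with the following property. Let $0<v\le v_*$, and let $\lambda:[0,\infty)\to[0,v]$ be nonincreasing with bounded support. Then there are a K\"ahler metric $\omega\in[\omega_X]$ and a ball $B(x,r)\ne X$ such that $\mu(B(x,r))\le v$, $\mu\{F>C_*+s\}\le\lambda(s)$ for all $s\ge0$, and
$$r\ge c\left(v^{\frac1{2n}}\sqrt{\log\frac ev}+\int_0^\infty\lambda(t^2)^{\frac1{2n}}\,dt\right).$$
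\end{theorem}

Together the two theorems decide exactly which Orlicz conditions control the diameter.

\begin{theorem}\label{thm:orlicz}
Let $W:[0,\infty)\to[1,\infty)$ be nondecreasing, and let $\mathcal K(A,K)$ be the set of K\"ahler metrics on $X$ with $A_\omega\le A$ and $\int_XW(F_+)\,d\mu\le K$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_1^\infty\Big(\frac{s^n}{W(s)}\Big)^{\frac1{2n-1}}\frac{ds}s<\infty$.
\item[(ii)] For all $A,K$, there is $c>0$ with $\mu(B(x,1))\ge c$ for all $\omega\in\mathcal K(A,K)$ and $x\in X$.
\item[(iii)] For all $A,K$, the diameters of the metrics in $\mathcal K(A,K)$ are uniformly bounded.
\end{enumerate}
In particular, $L(\log L)^n(\log\log L)^q$ controls the diameter if and only if $q>2n-1$.
\end{theorem}

We also determine what the Ricci hypothesis of \cite{GS} contributes. It allows the Lorentz norm to be replaced by an average, and it extends the diameter bound of \cite{FGS,GS} to the endpoint $p=n$.

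\begin{theorem}\label{thm:ricci}
Let $A_\omega\le A$, $r\in(0,1]$, $B=B(x,r)$ and $v=\mu(B)$. If $\ric(\omega)\ge-\Lambda^2r^{-2}\omega$ on $B(x,2r)$, then
\begin{equation}\label{eqn:ricci}
r^2\le C\,v^{\frac1n}\left(\log\frac ev+\frac1v\int_BF_+\,d\mu\right).
\end{equation}
If $\ric(\omega)\ge-\Lambda^2\omega$ on all of $X$, then
\begin{equation}\label{eqn:diam}
\diam(X,\omega)\le C\Big(1+\int_XF_+^n\,d\mu\Big).
\end{equation}
Here $C$ depends only on $(X,\omega_X)$, $A$ and $\Lambda$.
\end{theorem}

Inequality \eqref{eqn:ricci} is again sharp, and on $\mathbb{CP}^n$ no exponent $p<n$ gives a diameter bound in place of \eqref{eqn:diam}. We do not treat the Sobolev inequalities of \cite{GPSS2,ZZ2} or the big classes of \cite{DNV}.

\medskip

As in \cite{GPT,GS}, the proof of Theorem \ref{thm:main} uses an auxiliary Monge-Amp\`ere equation. The unknown enters it exponentially, as in Berman's approximation of envelopes \cite{B}. In place of Laplacian comparison we use a weighted form of the Chern-Levine-Nirenberg inequality \cite{CLN}, in which the distance function $d$ appears only through $i\partial d\wedge\bar\partial d\le\omega$. This use of $d$ goes back to Y.~Li \cite{Li}, and integration by parts against such functions underlies \cite{V,DNV}. The new point is to apply the inequality twice. At the scale of the ball, it shows that the region where the potential is very negative cannot absorb the mass of the auxiliary solution; this replaces the $L^\infty$ estimate. On thin annuli, it then gives an inequality that can be summed over dyadic volumes.

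Section \ref{section 2} contains the proof of Theorem \ref{thm:main}. The examples, including those for Theorem \ref{thm:sharp}, are in section \ref{section 3}. Corollary \ref{cor:main} and Theorems \ref{thm:orlicz} and \ref{thm:ricci} are proved in section \ref{section 4}.

\section{Proof of Theorem \ref{thm:main}}\label{section 2}

Assume $A_\omega\le A$. Constants in this section depend only on $(X,\omega_X)$ and $A$. We write $V=V_\omega$ and $\omega_w=\omega+\ddbar w$.

The K\"ahler classes with $A_\omega\le A$ form a bounded subset of $H^{1,1}(X,\mathbb R)$. So we can write
$$\omega=\theta+\ddbar\varphi,\qquad\theta\le C\omega_X,\qquad\sup_X\varphi=0,$$
with $\theta$ smooth. By the estimate of H\"ormander and Tian \cite{H,Ti}, there are $\alpha>0$ and $C_0\ge1$ such that
\begin{equation}\label{eqn:HT}
\int_Xe^{\alpha(\sup\psi-\psi)}d\nu\le C_0\qquad\text{for all }\psi\in PSH(X,\theta).
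\end{equation}
If $\rho=g\nu$ is a probability measure with $g$ bounded, Jensen's inequality applied to the function $\alpha(\sup\psi-\psi)-\log g$ turns \eqref{eqn:HT} into
\begin{equation}\label{eqn:entropy}
\int_X(\sup\psi-\psi)\,d\rho\le\frac1\alpha\Big(\log C_0+\int_X\log g\,d\rho\Big).
\end{equation}

For a ball $B$ with $\mu(B)=v$ and a continuous function $h$, set
$$[h]_B=\int_0^\infty\mu\big(B\cap\{h>t^2\}\big)^{\frac1{2n}}dt,\qquad\cN(B)=v^{\frac1{2n}}\sqrt{\log\frac ev}+[F]_B .$$
For $\beta>0$ and $K\ge1$, splitting the integral at $t^2=\beta^{-1}\log(K/v)$ gives
\begin{equation}\label{eqn:gauss}
\int_0^\infty\min\{v,Ke^{-\beta t^2}\}^{\frac1{2n}}dt\le C(n,\beta,K)\,v^{\frac1{2n}}\sqrt{\log\frac ev}.
\end{equation}
By \eqref{eqn:HT} we have $\nu\{-\varphi>t^2\}\le C_0e^{-\alpha t^2}$. Hence
$$\mu\big(B\cap\{-\varphi>t^2\}\big)\le\mu\big(B\cap\{F>\alpha t^2/2\}\big)+\min\{v,C_0e^{-\alpha t^2/2}\},$$
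and \eqref{eqn:gauss} yields
\begin{equation}\label{eqn:phi}
[-\varphi]_B\le C\,\cN(B).
\end{equation}

We need two lemmas. The first is the weighted Chern-Levine-Nirenberg inequality.

\begin{lemma}\label{lemma CLN}
Let $\Omega\subset X$ be open, and let $u:X\to[0,1]$ be a Lipschitz function that vanishes outside $\Omega$ and satisfies $|\nabla u|_\omega\le1/\delta$. Let $a:\mathbb R\to(0,\infty)$ be smooth and nondecreasing, and put $G(t)=\exp\int_0^t\frac{ds}{a(s)}$. Then for every smooth $w$ with $\omega_w\ge0$,
$$\int_Xu^{2n}G(w)\,\omega_w^n\le\int_\Omega G(w)\Big(1+\frac{n^2a(w)}{\delta^2}\Big)^n\omega^n .$$
\end{lemma}

\begin{proof}
Put $G_k=G\cdot(1+n^2a/\delta^2)^{n-k}$ for $0\le k\le n$. Since $a$ is nondecreasing, $G_k'\ge G_k/a$. Below, $a$ and $G_k$ are evaluated at $w$. Let
$$I_k=\int_\Omega u^{2k}G_k\,\omega_w^k\wedge\omega^{n-k},$$
with $u^0=1$. It suffices to show that $I_k\le I_{k-1}$ for $1\le k\le n$.

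The form $\Theta=\omega_w^{k-1}\wedge\omega^{n-k}$ is closed and positive. Stokes' theorem and the Cauchy-Schwarz inequality give
\begin{align*}
\int_Xu^{2k}G_k\,\ddbar w\wedge\Theta
&\le-\int_Xu^{2k}\frac{G_k}a\,i\partial w\wedge\bar\partial w\wedge\Theta-2k\,\mathrm{Re}\int_Xu^{2k-1}G_k\,i\partial u\wedge\bar\partial w\wedge\Theta\\
&\le k^2\int_\Omega u^{2k-2}a\,G_k\,i\partial u\wedge\bar\partial u\wedge\Theta .
\end{align*}
As $i\partial u\wedge\bar\partial u\le\delta^{-2}\omega$ almost everywhere, we get
$$I_k\le\int_\Omega u^{2k-2}G_k\Big(u^2+\frac{k^2a}{\delta^2}\Big)\,\omega\wedge\Theta\le I_{k-1}.\qedhere$$
\end{proof}

In the second lemma the function $a$ is adapted to the distribution of $\varphi$ on the ball.

\begin{lemma}\label{lemma mass}
Let $B=B(x,r)$, and let $w$ be smooth with $\omega_w\ge0$ and $w\le-\varphi$. Then
$$\frac1V\int_{B(x,r/2)\cap\{w\ge0\}}\omega_w^n\le C(n)\Big(\mu(B)+r^{-2n}[-\varphi]_B^{2n}\Big).$$
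\end{lemma}

\begin{proof}
Put $h=-\varphi$, $N=[h]_B$ and $\delta=r/2$. For $j\ge0$ let
$$t_j=4^j\delta^2,\qquad\lambda_j=\mu\big(B\cap\{h>t_j\}\big),\qquad b_j=t_j^{1/2}\lambda_j^{1/2n}.$$
The interval $[\frac12\sqrt{t_j},\sqrt{t_j}]$ contributes at least $b_j/2$ to the integral defining $N$. Thus $\sum_jb_j\le2N$. Let $J$ be the first index with $\lambda_J=0$, so that $w\le h\le t_J$ on $B$.

The numbers
$$a_j=\delta^2+Nt_j/b_j=\delta^2+Nt_j^{1/2}\lambda_j^{-1/2n},\qquad0\le j<J,$$
increase with $j$. Choose a smooth nondecreasing function $a$ with $a=\delta^2$ on $(-\infty,t_0]$ and $a(t_{j+1})=a_j$ for $0\le j<J$. Then
$$\int_0^{t_J}\frac{dt}{a(t)}\le\frac{t_1}{\delta^2}+\sum_{0\le j\le J-2}\frac{t_{j+2}-t_{j+1}}{a_j}\le4+12\sum_{0\le j\le J-2}\frac{b_j}N\le28 .$$
So $G(w)\le e^{28}$ on $B$, while $G(w)\ge1$ where $w\ge0$. Next, $a(h)\le a_j$ where $t_j<h\le t_{j+1}$, and $(Nt_j/b_j)^n\lambda_j=N^nb_j^n$. Therefore
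$$\int_Ba(w)^nd\mu\le\int_Ba(h)^nd\mu\le2^n\delta^{2n}\mu(B)+2^nN^n\sum_jb_j^n\le2^n\delta^{2n}\mu(B)+4^nN^{2n}.$$
Now apply Lemma \ref{lemma CLN} with $\Omega=B$ and $u=\min\{1,(r-d(x,\cdot))_+/\delta\}$, noting that $1+n^2a/\delta^2\le2n^2a/\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying $\omega$ by a constant changes neither $\mu$ nor $F$, and it scales $r$ and $A_\omega^{1/2}$ by the same factor. We may therefore take $A_\omega=A=1$, and we must show that $r\le C\cN(B)$. In Steps 1--3 we assume $v\le v_0$, where $v_0\le e^{1-n}$ is a small constant depending only on $n$.

If $v_0$ is small, then Lemma \ref{lemma mass} and \eqref{eqn:phi} show that either $r\le C\cN(B)$, and we are done, or
\begin{equation}\label{eqn:small}
\frac1V\int_{B(x,r/2)\cap\{w\ge0\}}\omega_w^n\le\frac14\qquad\text{for all smooth $w\le-\varphi$ with $\omega_w\ge0$}.
\end{equation}
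We assume \eqref{eqn:small} through Step 3.

\medskip

\noindent{\bf Step 1.} Fix $0<r'<r''\le r/2$, and put
$$B'=B(x,r'),\quad B''=B(x,r''),\quad\delta=\frac{r''-r'}2,\quad\Omega=B(x,r'+\delta),\quad s=\log\frac e{\nu(B')}.$$
Choose a probability measure $\rho=g\nu$ with $g\in C_c^\infty(B')$ and $0\le g\le2/\nu(B')\le e^s$. Put $T=\alpha^{-1}(1+\log C_0)s$. Since $s\ge1$, \eqref{eqn:entropy} gives
\begin{equation}\label{eqn:T}
\sup_X\psi\le T+\int_X\psi\,d\rho\qquad\text{for all }\psi\in PSH(X,\theta).
\end{equation}
Choose also $\eta\in C_c^\infty(B'')$ with $0\le\eta\le1$ and $\eta=1$ on $\Omega$. The measure $\rho'=\eta\mu/\mu(B'')$ has mass at most $1$.

By the theorem of Aubin and Yau \cite{A,Y}, for any $T>0$ and any smooth positive volume form $\Xi$, the equation $\omega_w^n=e^{w/T}\Xi$ has a smooth solution with $\omega_w>0$. So we can solve
\begin{equation}\label{eqn:aux}
\frac{\omega_w^n}V=e^{3+w/T}\rho+e^{w/T}\rho'+\frac14e^{(w+\varphi)/T}\nu .
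\end{equation}
The masses of the three terms on the right add up to $1$. We claim that the first has mass at least $1/4$.

Since $\int e^{3+w/T}d\rho\le1$, Jensen's inequality gives $\int w\,d\rho\le-3T$. Applying \eqref{eqn:T} to $\psi=w+\varphi$ and using $\varphi\le0$, we get
$$w+\varphi\le-2T\quad\text{on }X.$$
In particular the third term has mass at most $1/4$. The second term has mass at most $e^{-2}<1/4$ on $\{w<-2T\}$. It is supported in $B(x,r/2)$ and bounded by $\omega_w^n/V$. Hence \eqref{eqn:small}, applied to $w+2T$, shows that it has mass at most $1/4$ on $\{w\ge-2T\}$. This proves the claim, that is,
\begin{equation}\label{eqn:claim}
\int_Xe^{w/T}d\rho\ge\frac{e^{-3}}4 .
\end{equation}

\medskip

\noindent{\bf Step 2.} We apply Lemma \ref{lemma CLN} with $a\equiv T$ and $u=\min\{1,(r'+\delta-d(x,\cdot))_+/\delta\}$. Since $u=1$ on $B'$, \eqref{eqn:aux} and \eqref{eqn:claim} give
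$$\frac1V\int_Xu^{2n}e^{w/T}\omega_w^n\ge e^3\int_Xe^{2w/T}d\rho\ge\frac{e^{-3}}{16}.$$
On the other side,
$$\int_\Omega e^{w/T}d\mu\le\mu(B'')\int_Xe^{w/T}d\rho'\le\mu(B'').$$
Consequently
$$\frac{e^{-3}}{16}\le\Big(1+\frac{n^2T}{\delta^2}\Big)^n\mu(B'').$$
As $\mu(B'')\le v_0$, this forces $n^2T/\delta^2\ge1$ when $v_0\le2^{-n-4}e^{-3}$. We conclude that
\begin{equation}\label{eqn:annulus}
r''-r'\le C\,\mu(B'')^{\frac1{2n}}\sqrt{\log\frac e{\nu(B')}}\qquad\text{whenever }0<r'<r''\le r/2 .
\end{equation}

\medskip

\noindent{\bf Step 3.} Geodesic spheres have measure zero, so the volume of a ball is continuous in its radius. Hence there are radii $r/2=r_0>r_1>\cdots$, tending to $0$, with
$$\mu\big(B(x,r_k)\big)=m_k:=2^{-k}\mu\big(B(x,r/2)\big).$$
Let $\ell_k$ be the least $\ell\ge0$ for which $\mu(B\cap\{F>\ell\})\le m_{k+2}$. The part of $B(x,r_{k+1})$ where $F\le\ell_k$ has $\mu$-measure at least $m_{k+2}$. Thus $\nu(B(x,r_{k+1}))\ge e^{-\ell_k}m_{k+2}$, and \eqref{eqn:annulus} gives
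$$\frac r2=\sum_{k\ge0}(r_k-r_{k+1})\le C\sum_{k\ge0}m_k^{\frac1{2n}}\sqrt{\log\frac e{m_{k+2}}}+C\sum_{k\ge0}m_k^{\frac1{2n}}\sqrt{\ell_k}.$$
The function $m^{1/2n}\sqrt{\log(e/m)}$ increases on $(0,v_0]$, and $m_k\le2^{-k}v$. So the first sum is at most $Cv^{1/2n}\sqrt{\log(e/v)}$. For the second, $\ell_k>t^2$ implies $m_k<4\mu(B\cap\{F>t^2\})$. Summing a geometric series, we find
$$\sum_km_k^{\frac1{2n}}\sqrt{\ell_k}=\int_0^\infty\sum_{k:\ \ell_k>t^2}m_k^{\frac1{2n}}\,dt\le C[F]_B .$$
This proves $r\le C\cN(B)$ when $v\le v_0$.

\medskip

\noindent{\bf Step 4.} Suppose now that $v>v_0$, and let $k=\lceil1/v_0\rceil$. Since $B\ne X$, there is a minimizing geodesic of length $r$ starting at $x$. Along it we can center $k$ disjoint balls of radius $r/2k$ contained in $B$. One of them, say $B_1$, has $\mu(B_1)\le v_0$. By the case already treated,
$$\frac r{2k}\le C\cN(B_1)\le C\big(1+[F]_B\big).$$
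The right side is at most $C\cN(B)$ because $v>v_0$. The proof is complete.
\end{proof}

\section{Examples}\label{section 3}

Our examples are radial near a point, as are those in \cite{GS,GGZ}. Cutting off the higher order terms of a local potential, we obtain a K\"ahler metric $\omega_0\in[\omega_X]$ that equals $\ddbar|z|^2$ on a coordinate ball $\{|z|^2<2\epsilon_0\}$.

Put $\tau=\log|z|^2$. Let $y(\tau)$ be a smooth positive function with $y'>0$, which is a constant multiple of $e^\tau$ for $\tau\ll0$ and equals $e^\tau$ for $e^\tau\ge\epsilon_0$. Let $P$ be the primitive of $y$ that equals $e^\tau$ for large $\tau$. Then
$$\omega=\ddbar P(\tau)=y\,\ddbar\tau+y'\,i\partial\tau\wedge\bar\partial\tau,$$
extended by $\omega_0$, is a K\"ahler metric in $[\omega_X]$. Direct computation gives the following facts, where $\kappa>0$ is a constant determined by $[\omega_X]^n$.
\begin{itemize}
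\item The density is $\omega^n/\omega_0^n=y^{n-1}y'e^{-n\tau}=d(y^n)/d(e^{n\tau})$, and $\mu\{y<\xi\}=\kappa\xi^n$. Also $F\le\log(\omega^n/\omega_0^n)+C$.
\item The distance between two level sets of $\tau$ is $\int\sqrt{y'/2}\,d\tau$.
\item We have $\ric(\omega)=\ddbar Q$, where $Q=n\tau-(n-1)\log y-\log y'$. Its eigenvalues with respect to $\omega$ are $Q'/y$, with multiplicity $n-1$, and $Q''/y'$.
\end{itemize}
In Examples 3.1 and 3.2, $v\le v_*$ is small, and $c,C_*,v_*$ depend only on $(X,\omega_X)$.

\medskip

\noindent{\bf Example 3.1.} Let $L\ge0$, define $\xi$ by $\kappa(2\xi)^n=v$, and put
$$\tau_1=\log\xi-\frac Ln,\qquad\tau_2=\frac12\log\xi,\qquad S=\tau_2-\tau_1=\frac12\log\frac1\xi+\frac Ln\ge1 .$$
On the neck $\{\tau_1\le\tau\le\tau_2\}$ we take $y=\xi\big(1+(\tau-\tau_1)/S\big)$.

To extend $y$, regard $m=y^n$ as a function of $\sigma=e^{n\tau}$, and let $\sigma_i=e^{n\tau_i}$. On the neck $dm/d\sigma\le2^n\xi^n/\sigma$. This is at most $2^ne^L$ throughout, and at most $1$ at $\sigma_2$. Moreover $m(\sigma_1)=e^L\sigma_1$ and $m(\sigma_2)\le\sigma_2$. So $m$ has a smooth extension with positive derivative which is a multiple of $\sigma$ near $0$, equals $\sigma$ for $\sigma\ge2\sigma_2$, and satisfies
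$$\frac{dm}{d\sigma}\le2^{n+1}e^L\ \text{ on }[0,\sigma_2],\qquad\frac{dm}{d\sigma}\le3\ \text{ on }[\sigma_2,\infty).$$
Thus $F\le C_*+L$ on the set $\{y\le2\xi\}$, which has measure $v$, and $F\le C_*$ elsewhere.

The neck has length $\sqrt{\xi S/2}$. On it,
$$Q'\ge n-\frac{n-1}S>0,\qquad Q''=(n-1)\Big(\frac{y'}y\Big)^2\ge0 .$$
Let $x$ lie on the middle level of the neck, and let $r$ be one fifth of its length. Then $B(x,2r)$ is contained in the neck, and
\begin{equation}\label{eqn:neck}
\ric(\omega)\ge0\ \text{ on }B(x,2r),\qquad\mu\big(B(x,r)\big)\le v,\qquad r\ge c\,v^{\frac1{2n}}\sqrt{L+\log\frac ev}.
\end{equation}

This shows that \eqref{eqn:ricci} is sharp. Taking $L=v^{-1/p}$ shows that Corollary \ref{cor:main}(a) is sharp. Taking $L=0$ shows that Corollary \ref{cor:main}(b) is sharp, even if $F\le C_*$ on $X$ and $\ric(\omega)\ge0$ on $B(x,2r)$.

\medskip

\noindent{\bf Example 3.2.} Let $\lambda$ be as in Theorem \ref{thm:sharp}. Define $y_0$ by $\kappa y_0^n=v$, and for $j\ge0$ put
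$$y_j=2^{-j}y_0,\qquad m_j=\kappa y_j^n,\qquad L_j=\sup\big(\{0\}\cup\{s:\lambda(s)\ge m_j\}\big).$$
Set $L_{-1}=0$. The sequence $L_j$ is nondecreasing and bounded. Fix a smooth function $\beta\ge0$ with compact support in $(\frac12,1)$ and integral $1$. For an integer $J\ge0$, define $y(\tau)$ implicitly by
$$\tau=\log y-\int_y^\infty b,\qquad b(y)=\frac1n\sum_{j=0}^J\frac{L_j-L_{j-1}}{y_j}\,\beta\Big(\frac y{y_j}\Big).$$
Then
$$\frac{\omega^n}{\omega_0^n}=\frac{\exp\big(n\int_y^\infty b\big)}{1+yb}.$$
So $F\le C_*+L_J$ everywhere, and $F\le C_*+L_{j-1}$ outside $\{y<y_j\}$.

If $s\ge L_J$, the set $\{F>C_*+s\}$ is empty. If $0\le s<L_J$, let $j$ be the first index with $L_j>s$. Then $\{F>C_*+s\}\subset\{y<y_j\}$ and $\lambda(s)\ge m_j$. In both cases $\mu\{F>C_*+s\}\le\lambda(s)$.

Let $x$ be the origin and $r$ its distance to $\{y=y_0\}$, so that $\mu(B(x,r))\le v$. Since $d\tau/dy\ge b$ and $\sqrt{L_j}\le\sum_{i\le j}\sqrt{L_i-L_{i-1}}$, we have
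$$r\ge\int_0^{y_0}\sqrt{b/2}\,dy\ge c\sum_{i=0}^J\sqrt{y_i(L_i-L_{i-1})}\ge c\sum_{j=0}^Jm_j^{\frac1{2n}}\sqrt{L_j}.$$
If $\lambda(t^2)>0$ and $j$ is the first index with $m_j\le\lambda(t^2)$, then $\lambda(t^2)\le2^nm_j$ and $t\le\sqrt{L_j}$. Hence
$$\int_0^\infty\lambda(t^2)^{\frac1{2n}}dt\le\sqrt2\sum_{j\ge0}m_j^{\frac1{2n}}\sqrt{L_j}.$$
For $J$ large we therefore have $r\ge c\int_0^\infty\lambda(t^2)^{1/2n}dt$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Use Example 3.1 with $L=0$ if the first term of the required lower bound is the larger one, and Example 3.2 otherwise.
\end{proof}

To see that Corollary \ref{cor:main}(c) is sharp, let $H=\log(1/v)$. Take $\lambda(s)=\min\{v,H^{-q-1}s^{-n}\}$ as long as $H^{-q-1}s^{-n}\ge v^2$, and $\lambda(s)=0$ afterwards. For the metric of Theorem \ref{thm:sharp},
$$\int_XF_+^n\log^q(e+F_+)\,d\mu\le C+CH^q\int_0^\infty(1+s)^{n-1}\lambda(s)\,ds\le C.$$
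Its ball has measure at most $e^{-H}$ and radius at least $cH^{1-\frac{q+1}{2n}}=cH^{-\frac{q-2n+1}{2n}}$.

\medskip

\noindent{\bf Example 3.3.} We show that the exponent $n$ in \eqref{eqn:diam} cannot be lowered. Let $X=\mathbb{CP}^n$ and $\omega_X=\ddbar\log(1+|z|^2)$. Fix a smooth $\zeta:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For $\epsilon\in(0,1)$, define a radial metric $\omega_\epsilon$ on $\mathbb C^n$ by $y(0)=\frac12$ and
$$y'=\phi(y):=y^2(1-y)+\zeta(y)\,y\,(1+y/\epsilon)^{-n}.$$
The function $\phi$ is positive on $(0,1)$ and vanishes at $0$ and $1$ with slopes $1$ and $-1$. So, as in Calabi's construction \cite{Ca}, $\omega_\epsilon$ extends to a K\"ahler metric in $[\omega_X]$. It satisfies $\mu\{y<\xi\}=\xi^n$.

On $\{y\ge\frac12\}$ the metric does not depend on $\epsilon$. On $\{y\le\frac12\}$ we have $y^2/2\le\phi\le2y$, so $-\tau\le2/y$ and $F\le C+2n/y$. Thus $\int_XF_+^p\,d\mu$ is bounded uniformly in $\epsilon$ for every $p<n$.

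Next, $Q'=R(y):=n-\phi'(y)-(n-1)\phi(y)/y$, and the Ricci eigenvalues are $R(y)/y$ and $R'(y)$. On $[0,\frac14]$,
$$R=n-n(1+y/\epsilon)^{-n-1}-(n+1)y+(n+2)y^2,$$
while on $[\frac14,1]$ the function $\phi$ is uniformly bounded in $C^2$. Hence $R(0)=0$ and $R'\ge-C$, so $\ric(\omega_\epsilon)\ge-C\omega_\epsilon$ on $X$. Nevertheless, by Fatou's lemma,
$$\diam(X,\omega_\epsilon)\ge\int_0^{1/2}\frac{dy}{\sqrt{2\phi(y)}}\longrightarrow\infty\qquad\text{as }\epsilon\to0 .$$

\section{Applications}\label{section 4}

\subsection{Orlicz conditions on the density}
For a nondecreasing function $W\ge0$ on $[0,\infty)$ with $W(1)>0$, put
$$\gamma_j=\big(2^{nj}/W(2^j)\big)^{\frac1{2n-1}},\qquad j\ge0 .$$
By monotonicity, condition (i) of Theorem \ref{thm:orlicz} is equivalent to $\sum_j\gamma_j<\infty$.

\begin{lemma}\label{lemma holder}
If $\mu(B)=v$ and $\int_BW(F_+)\,d\mu\le K$, then for every integer $J\ge0$,
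$$[F]_B\le2^{J/2}v^{\frac1{2n}}+\sqrt2\,K^{\frac1{2n}}\Big(\sum_{j\ge J}\gamma_j\Big)^{1-\frac1{2n}}.$$
\end{lemma}

\begin{proof}
Let $\mu_j=\mu(B\cap\{2^j<F\le2^{j+1}\})$, so that $\sum_j\mu_jW(2^j)\le K$. The range $t\le2^{J/2}$ contributes at most $2^{J/2}v^{1/2n}$ to $[F]_B$. By subadditivity of the $2n$-th root, the remaining range contributes at most
$$\sum_{j\ge J}2^{\frac{j+1}2}\mu_j^{\frac1{2n}}=\sqrt2\sum_{j\ge J}\big(\mu_jW(2^j)\big)^{\frac1{2n}}\gamma_j^{1-\frac1{2n}}.$$
H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume $B\ne X$. Then $r\le C\cN(B)$ by Theorem \ref{thm:main}. Write $v=\mu(B)$.

(a) Apply Lemma \ref{lemma holder} with $W(s)=s^p$ and $2^J$ comparable to $v^{-1/p}$. This gives $r\le Cv^{\frac1{2n}-\frac1{2p}}$.

(b) Here $\mu(B\cap\{F>t^2\})\le\min\{v,Ke^{-(q-1)t^2}\}$, so \eqref{eqn:gauss} gives $r^{2n}\le Cv\log^n(e/v)$. In particular $v\ge cr^{4n}$. Hence $\log(e/v)\le C\log(e/r)$, and the claim follows.

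(c) For $W(s)=s^n\log^q(e+s)$ we have $\sum_{j\ge J}\gamma_j\le C(1+J)^{1-\frac q{2n-1}}$. Taking $2^J$ comparable to $v^{-1/2n}$ gives $r\le C\big(\log\frac ev\big)^{-\frac{q-2n+1}{2n}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orlicz}]
Assume (i). By Lemma \ref{lemma holder}, $\cN(B)\to0$ as $\mu(B)\to0$, uniformly on $\mathcal K(A,K)$. So Theorem \ref{thm:main} gives (ii). Along a minimizing geodesic of length $D$ one can center at least $D/2$ disjoint unit balls, so (ii) implies (iii).

Suppose that (i) fails. Let $C_*$ and $v=v_*\le1$ be as in Theorem \ref{thm:sharp}, and fix $j_0\ge0$ with $2^{j_0-1}\ge C_*$. Let $J$ be large. With $j$ running from $j_0$ to $J$, put
$$\Sigma=\sum_j\gamma_j,\qquad\mu_j=\frac{v\,\gamma_j}{\Sigma\,W(2^j)},\qquad\lambda(s)=\sum_{j:\ 2^{j-1}>s}\mu_j .$$
Then $\lambda\le v$, because $W\ge1$. The metric given by Theorem \ref{thm:sharp} satisfies $\mu\{F>t\}\le\sum_{2^j>t}\mu_j$ for all $t\ge C_*$. Hence
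$$\int_XW(F_+)\,d\mu\le W(C_*)+\sum_j\mu_jW(2^j)\le W(C_*)+1 .$$
Since $\lambda(t^2)\ge\mu_j$ for $2^{j-2}\le t^2<2^{j-1}$, its diameter is at least
$$c\sum_j2^{j/2}\mu_j^{\frac1{2n}}=c\,v^{\frac1{2n}}\,\Sigma^{1-\frac1{2n}}.$$
This tends to infinity with $J$, so (iii) fails.
\end{proof}

\subsection{Metrics with a Ricci lower bound}
We use two standard consequences of the hypothesis $\ric(\omega)\ge-\Lambda^2r^{-2}\omega$ on $B(x,2r)$. The first is the Bishop-Gromov inequality
$$\mu\big(B(x,r)\big)\le C(n,\Lambda)\,\mu\big(B(x,r/2)\big).$$
The second is the cutoff function of Cheeger and Colding \cite[Theorem 6.33]{CC}, whose construction takes place inside $B(x,2r)$. It is a function $\eta\in C_c^2(B(x,r))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,r/2)$, and $|\Delta_\omega\eta|\le C(n,\Lambda)r^{-2}$. Here $\Delta_\omega=\tr_\omega\ddbar$.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
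Since $r\le1$, we may assume $v\le2^{-n-1}$. Put
$$H=\log\frac ev+\frac1v\int_BF_+\,d\mu .$$
Applying \eqref{eqn:entropy} to $\rho=v^{-1}\mu|_B$ gives
\begin{equation}\label{eqn:mean}
\int_B(\sup\psi-\psi)\,d\mu\le CvH\qquad\text{for all }\psi\in PSH(X,\theta).
\end{equation}
Choose a smooth $f>0$ with $\int_Xf\,d\mu=1$ and $f\ge1/(2v)$ on the support of $\eta$. By Yau's theorem \cite{Y} there is a smooth $w$ with
$$\omega_w>0,\qquad\omega_w^n=f\omega^n,\qquad\sup_X(w+\varphi)=0 .$$
Then $|w|\le-(w+\varphi)-\varphi$, so $\int_B|w|\,d\mu\le CvH$ by \eqref{eqn:mean}. On the support of $\eta$, the arithmetic-geometric mean inequality gives
$$\Delta_\omega w\ge nf^{1/n}-n\ge\frac n2(2v)^{-1/n}.$$
Therefore
$$c\,v^{1-\frac1n}\le\int_X\eta\,\Delta_\omega w\,d\mu=\int_Bw\,\Delta_\omega\eta\,d\mu\le Cr^{-2}vH,$$
which is \eqref{eqn:ricci}.

If $\ric(\omega)\ge-\Lambda^2\omega$ on $X$, then \eqref{eqn:ricci} applies to every unit ball $B$. By H\"older's inequality,
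$$1\le C\Big(v\log^n\frac ev+\int_BF_+^n\,d\mu\Big),$$
and hence $\int_B(1+F_+^n)\,d\mu\ge c$. Summing over at least $\frac12\diam(X,\omega)$ disjoint unit balls gives \eqref{eqn:diam}.
\end{proof}

\end{document}
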